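# Proof of a Gardner transition in a diluted Mari–Kurchan glass in any finite dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gardner transition of hard-sphere glasses is predicted by replica theory in infinite dimension. In the three-dimensional Mari–Kurchan model it has been detected numerically, through the growth of the caging susceptibility. We prove that this susceptibility diverges in every finite dimension, for the version of the model in which each sphere interacts with finitely many others and the glass is compressed grand-canonically. A dense planted glass of $N$ particles remains caged along the whole compression. Its replicon susceptibility is at most $\ln N$ at the equilibrium starting point. It exceeds a positive power of $N$ beyond a finite chemical potential, and hence before jamming. The proof uses no replica ansatz, Gaussian approximation or large-dimension limit.

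## I. Introduction

A hard-sphere glass can be followed under compression from the equilibrium liquid up to jamming. In the limit $d\to\infty$, replica theory predicts that the glass becomes unstable on the way, at a Gardner transition [1–3]. Charbonneau, Jin, Parisi, Rainone, Seoane and Zamponi [4] detected this transition in simulations of the Mari–Kurchan (MK) model [5] in $d=3$. They found the growth of the caging susceptibility to be its most reliable signature, and compared their data with the rescaled $d\to\infty$ solution.

Later simulations found the same signature in ordinary hard spheres [6,7], although its interpretation is debated [8]. On the analytical side, diluted hard-sphere models [9,10] and lattice glasses [11] have been studied with the cavity method, which rests on a replica symmetry ansatz. Gardner's prediction was recently proved for the Ising $p$-spin model [12]. For spheres, even the $d\to\infty$ solution is still taken as given in rigorous work on jamming [13]. To our knowledge, the divergence observed in Ref. [4] has not been proved for an MK glass in any dimension.

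This study supplies such a proof. The setting has three features.

1. The dimension $d\ge1$ is fixed and the cores are hard.
2. The box size and the mean number of interaction partners stay fixed as $N\to\infty$, as in Refs. [9,10].
3. Particles can be inserted and removed. The glass is compressed by raising the fugacity, with or without inflating the spheres, and jamming corresponds to infinite fugacity.

The last two features differ from the simulations of Ref. [4]. They make the glass a true Gibbs state, so that no constraint is needed to suppress the hopping present in finite $d$ [14]. A related ensemble with active and inactive particles is discussed in Ref. [15].

The instability has a simple origin. Translation invariance forces a perturbation to be transmitted to every distance. Pairs of mutually exclusive particles act as two-level systems and amplify it. The idea that interacting two-level systems destabilize a glass goes back to Efros and Shklovskii [16,17], and was connected with the Gardner phase in Ref. [2]. The path sum that we estimate is that of Kesten and Stigum [18]. The new ingredients are a Ward identity for the cavity equations and a doubling argument that turns it into exponential growth.

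Section II defines the model and states the theorem. Section III proves caging and reduces the susceptibility to a sum over paths. Section IV shows that this sum grows exponentially, Sec. V assembles the proof, and Sec. VI discusses what remains open. The reader should keep in mind that we prove the existence of the instability and do not compute its location.

## II. Model and basic physical picture

The box is the torus $\mathbb T=(\mathbb R/L\mathbb Z)^d$. Its uniform probability measure is $du$, the corresponding volume is $|\cdot|$, and $B(x,r)$ is an open ball. Each of $N$ particles has a state $x_i$, which is either a position in $\mathbb T$ or $\emptyset$ (absent).

Each pair carries a Poisson number of links, with mean $z/N$, and each link has an independent uniform shift $\Lambda$. A configuration is valid at diameter $\sigma$ if $|x_i-x_j+\Lambda|\ge\sigma$ for every link between two present particles. The Gibbs measure at fugacity $\lambda$ is $\prod_i(\delta_\emptyset+\lambda\,du)(dx_i)$, restricted to valid configurations and normalized. We write $\omega=|B(0,\sigma)|$ and $\omega_0=|B(0,\sigma_0)|$.

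### A. Planting and state following

We plant a reference configuration at $(\sigma_0,\lambda_0)$ [19]. The links and the reference are drawn jointly, with weight equal to the a priori law of the links times the unnormalized Gibbs weight. Given the links, the reference is then an exact equilibrium sample.

The number $n$ of particles present in the reference has weight $\binom Nn\lambda_0^n e^{-z\omega_0n(n-1)/2N}$. Hence $n/N\to\kappa$, where
$$
\lambda_0=\frac{\kappa}{1-\kappa}\,e^{2^d\varphi_0},\qquad 2^d\varphi_0=\kappa z\omega_0 . \tag{1}
$$
Here $\varphi_0$ is the initial packing fraction. We follow the glass to $\sigma\ge\sigma_0$ and $\lambda\ge\lambda_0$, and define $\varphi$ by $2^d\varphi=\kappa z\omega$.

Particles present in the reference are called *natives* (type $\tau=1$, fraction $\kappa_1=\kappa$). The others are *spares* (type $\tau=0$, fraction $\kappa_0=1-\kappa$). From now on, the position of a native is measured from its reference position. A link then imposes $|x_i-x_j+r|\ge\sigma$. Given the types, the vectors $r$ of different pairs form independent Poisson processes with intensity $(z/N)w_{\tau\tau'}(r)\,dr$, where
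$$
w_{11}(r)=\mathbf 1\{|r|\ge\sigma_0\},\qquad w_{10}=w_{01}=w_{00}=1 . \tag{2}
$$

To break the global translation symmetry, we draw $\theta$ uniformly in $[0,1/\ln N]$ and pin each particle in its reference state with probability $\theta$. Pinned particles act as fixed obstacles, and links between two of them are ignored. Thermal averages are written $\langle\cdots\rangle$, and averages over all the disorder are written $\mathbb E$.

### B. Observables

For $q\in\mathbb Z^d$, let $f_q(u)=e^{2\pi iq\cdot u/L}$ and $f_q(\emptyset)=0$, so that $f_0$ is the occupation number. Let $K_q\propto(1+|q|^2)^{-d-2}$, with $\sum_qK_q=1$. The distance between two independent Gibbs samples, or clones, is
$$
\Delta_{AB}=\frac1N\sum_{i,q}K_q\,|f_q(x_i^A)-f_q(x_i^B)|^2\le4 .
$$
It is proportional to the mean-squared distance for small displacements, and it also counts occupation mismatches. As in Ref. [4], the caging susceptibility is
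$$
\chi=N\,\frac{\mathbb E\langle\Delta_{AB}^2\rangle-(\mathbb E\langle\Delta_{AB}\rangle)^2}{(\mathbb E\langle\Delta_{AB}\rangle)^2}.
$$
Its replicon part is
$$
\chi_{\rm R}=\frac1N\,\mathbb E\sum_{i,j,q,q'}K_qK_{q'}|C_{ij}^{qq'}|^2,\qquad C_{ij}^{qq'}=\mathrm{Cov}\big(f_q(x_i),f_{q'}(x_j)\big),
$$
where Cov is the Hermitian thermal covariance.

The part of $\Delta_{AB}$ that is centered in each clone separately is orthogonal to all functions of a single clone. Its mean variance is $4\chi_{\rm R}/N$. Therefore
$$
\chi\ge\chi_{\rm R}/4 . \tag{3}
$$

### C. The Gardner transition

**Theorem.** *Fix $d\ge1$, $\kappa\in(0,1)$ and $t\ge0$, and set $\alpha=\kappa/(2t+6)$. There are constants $C_0,C_1$, depending only on $d,\kappa,t$, such that the following holds whenever*
$$
L\ge C_0\sigma,\qquad \varphi_0\ge C_0\ln(L/\sigma),\qquad 0\le2^d(\varphi-\varphi_0)\le t .
$$

*(a) The glass is caged for every $\lambda\ge\lambda_0$. With probability tending to one as $N\to\infty$, at least $\alpha N$ particles are present. All but $C_1N/\varphi$ of them are natives displaced by a common vector, up to an error of at most $\sigma/10$.*

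*(b) At the planted point $(\sigma,\lambda)=(\sigma_0,\lambda_0)$, we have $\chi_{\rm R}\le\ln N$.*

*(c) There is $\lambda_*<\infty$ such that, for every $\lambda>\lambda_*$, there is $\gamma>0$ with*
$$
4\chi\ge\chi_{\rm R}\ge N^\gamma\quad\text{for all large }N .
$$

The fraction $1-\kappa$ of spares may be arbitrarily small. Since $N^{-1}\ln Z\le\ln(1+\lambda)$, the pressure is finite at finite $\lambda$. The divergence in (c) thus occurs inside the glass and before jamming.

## III. Cavity approach

### A. Caging

We first prove (a). Choose $\xi$ such that $z|B(0,\sigma+2\xi)\setminus B(0,\sigma)|=1$. The links between natives with $|r|<\sigma+2\xi$ form a graph of mean degree at most $t+1+o(1)$. By Turán's theorem, it has an independent set of size $(\kappa-o(1))N/(t+2)$. Discarding pinned particles and their neighbors leaves at least $2\alpha N$ particles that can move freely in $B(0,\xi)$. Hence
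$$
Z\ge(\lambda|B(0,\xi)|)^{2\alpha N}.
$$
Configurations with fewer than $\alpha N$ unpinned particles present have total weight at most $2^N\lambda^{\alpha N}$. They are exponentially rare if $\lambda|B(0,\xi)|^2\ge3^{1/\alpha}$. Because $\xi$ is of order $\sigma/\varphi$, Eq. (1) ensures this for large $C_0$.

Set $a=\sigma/30$, and divide $\mathbb T$ into $n_c\le(CL/\sigma)^d$ cubic cells of diameter at most $a/8$. Consider two present, unpinned particles whose cell centers differ by a vector $y$. Call the pair *exposed* if one of them is a spare or if $|y|\ge a$.

For an exposed pair, take $r_0=-y$ if one particle is a spare, and $r_0=-(y/|y|)\max(|y|,\sigma+a/2)$ otherwise. Every $r\in B(r_0,a/4)$ is allowed by Eq. (2) and forces an overlap. An assignment of cells with $X$ exposed pairs is therefore realizable with probability at most
$$
e^{-\rho X/N},\qquad \rho=120^{-d}z\omega=60^{-d}\varphi/\kappa .
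$$

For large $C_0$, we have $\rho\ge4\alpha^{-2}\ln(2n_c+2)$. A union bound over the $(n_c+1)^N$ assignments then shows that, with high probability, every valid configuration has $X\le\alpha^2N^2/4$. If at least $\alpha N$ particles are present, one of them has at most $\alpha N/2$ exposed partners. Let $c$ be its cell center. There is then a set $S$ of at least $\alpha N/3$ natives with cell centers within $a$ of $c$.

Let $U$ be a set of $\lceil\delta N\rceil$ present particles, each of which is a spare or has its cell center at least $2a$ from $c$. All pairs in $S\times U$ are exposed, so a given choice is realizable with probability at most $e^{-\rho\alpha\delta N/3}$. The number of choices of $c$, $S$, $U$ and their cells is at most $n_c\,C_d^N\,2^Nn_c^{\lceil\delta N\rceil}$, where $C_d$ depends only on $d$.

We may assume $\rho\alpha/6\ge\ln n_c$. The union bound then excludes such a set $U$ for
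$$
\delta=C_1/\varphi , \tag{4}
$$
with $C_1$ depending only on $d,\kappa,t$. This proves (a).

### B. The planted point

Part (b) is the standard pinning argument [20], which we recall. At the planted point, pinning reveals coordinates of a Gibbs sample. At fixed $\theta$, define
$$
M(\theta)=N^{-1}\,\mathbb E\sum_{i,q}K_qC_{ii}^{qq}\in[0,1].
$$
Revealing $x_j$ lowers $C_{ii}^{qq}$, on average, by the variance of $\langle f_q(x_i)\mid x_j\rangle$. By the Cauchy–Schwarz inequality, this variance is at least $\sum_{q'}K_{q'}|C_{ij}^{qq'}|^2$. Summing over $j$ gives $-M'(\theta)\ge\chi_{\rm R}(\theta)$. Averaging over $\theta\in[0,1/\ln N]$ proves (b).

### C. Cavity equations

The marginal of an unpinned particle has the form
$$
\mu=\frac{\delta_\emptyset+\lambda W(u)\,du}{1+\lambda\int W},\qquad0\le W\le1 .
$$
We call $\mu$, or equivalently $W$, a *field*. The set $\mathcal P$ of fields is weakly compact. Define
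$$
R=\ln(1+\lambda),\qquad V_\mu(x)=-\ln[1-\mu(B(x,\sigma))]\in[0,R].
$$
Densities are bounded by $\lambda$, so $V_\mu(x)$ is continuous in $(\mu,x)$.

Let $Q_0,Q_1$ be laws on $\mathcal P$, and set $P=\sum_\tau\kappa_\tau\,\delta_\tau\otimes Q_\tau$. We say that $P$ solves the cavity equations if $Q_\tau$ is the law of the field
$$
W(u)=\exp\Big[-\sum_eV_{\mu_e}(u+r_e)\Big], \tag{5}
$$
where the links $e=(\tau_e,\mu_e,r_e)$ are Poisson with intensity $z\,w_{\tau\tau'}(r)\,P(d\tau',d\mu)\,dr$. The solution is *caged* if, for some $c\in\mathbb T$,
$$
\kappa_0\int Q_0(d\mu)\,\mu(\mathbb T)+\kappa_1\int Q_1(d\mu)\,\mu(\{u:|u-c|>\sigma/10\})\le\delta . \tag{6}
$$

Let $P_N=N^{-1}\sum_i\delta_{(\tau_i,\mu_i)}$ be the empirical measure of the types and true marginals of the unpinned particles. The next lemma adapts an argument that is standard for discrete spins [20,21].

**Lemma 1.** *If $\chi_{\rm R}=o(N)$ along a subsequence, every limit in law of $P_N$ along it is almost surely a caged solution.*

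*Proof.* For any observable $|X|\le1$, the sum $\sum_i|\mathrm{Cov}(f_q(x_i),X)|^2$ is at most the operator norm of $C^{qq}$, and hence at most its Hilbert–Schmidt norm. Draw $i_0,\dots,i_m$ independently and uniformly, and let each $g_l$ be $1$ or some $f_q$ with $|q|\le q_*$. Splitting off one factor at a time gives
$$
\mathbb E\Big|\Big\langle\prod_lg_l(x_{i_l})\Big\rangle-\prod_l\langle g_l(x_{i_l})\rangle\Big|^2\le C(m+1)^2q_*^{2d+4}\sqrt{\chi_{\rm R}/N}. \tag{7}
$$
By the Stone–Weierstrass theorem, the joint law of finitely many random particles factorizes asymptotically. This remains true if their types are prescribed.

Remove the links of two random particles of type $\tau$. This amounts to conditioning on an event of probability at least $e^{-2z}$, so the reduced sample also has $\chi_{\rm R}=o(N)$. Now restore the links. They attach to finitely many random particles, which are unpinned with probability $1-o(1)$. The added weight is continuous in the states of these particles and is bounded above and below.

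Factorization has two consequences. The two restored marginals are asymptotically independent draws from Eq. (5), with the reduced empirical measure as input. The marginal of a further random particle is asymptotically unchanged, so the reduced and full empirical measures agree in the limit.

Let $F$ be continuous on $\mathcal P$. Let $A$ be its empirical mean over type $\tau$, and $A'$ its mean under Eq. (5) with input $P_N$. Represent each factor $A$ by one of the restored particles. This shows that $\mathbb EA^2$ and $\mathbb EAA'$ both equal $\mathbb EA'^2+o(1)$. Hence $A-A'\to0$, and every limit solves the cavity equations.

Factorization also makes the empirical distribution of $(\tau_i,x_i)$ concentrate on its thermal mean. The condition in (a) is closed under weak convergence, so Eq. (6) follows. ∎

### D. Susceptibility as a sum over paths

A *path* $\pi$ of length $m$ consists of particles $(\tau_l,\mu_l)$, $0\le l\le m$, with consecutive particles joined by links $r_1,\dots,r_m$. Its Gibbs measure is $\prod_l\mu_l$, conditioned on these links being satisfied. Define
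$$
\mathfrak m(d\pi)=\prod_{l=0}^mP(d\tau_l,d\mu_l)\prod_{l=1}^mz\,w_{\tau_{l-1}\tau_l}(r_l)\,dr_l ,
$$
$$
S_m(P)=\int\mathfrak m(d\pi)\,\mathrm{Cov}_\pi\big(f_0(x_0),f_0(x_m)\big)^2 .
$$
The measure $\mathfrak m$ is invariant under reversal of the path, and has mass at most $z^m$ on paths of length $m$.

**Lemma 2.** *If $\chi_{\rm R}\le N^{1/2}$, then*
$$
K_0^{-2}\chi_{\rm R}\ge\tfrac12\,\mathbb E\,S_m(P_N)-C^mN^{-\gamma_0},\qquad\gamma_0=\frac1{8d+20},
$$
*where $C$ is independent of $m$ and $N$.*

*Proof.* In $\chi_{\rm R}$, keep only $q=q'=0$, and only pairs joined by exactly one self-avoiding path of $m$ links through unpinned particles. By the Mecke formula [22], the mean of a sum over Poisson points is the integral, against their intensity, of the mean with those points added. We may therefore choose $m+1$ random particles and add the path to the sample. The added path is the only one unless two chosen particles were already within graph distance $m$. This has probability at most $C^m/N$.

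It remains to replace the joint law of the chosen particles by the product of their marginals. Let $\psi_r(x,x')$ be the indicator that a link is satisfied. The covariance is built from the averages $\langle X\prod_l\psi_{r_l}\rangle$, where $X$ is $1$, $f_0(x_0)$, $f_0(x_m)$ or $f_0(x_0)f_0(x_m)$. Under either law, the average with $X=1$ is at least $(1+\lambda)^{-m-1}$, because all the particles may be absent.

Write
$$
\psi_r(x,x')=1-\sum_q\beta_q\,e^{2\pi iq\cdot r/L}f_q(x)\overline{f_q(x')},
$$
where $\beta_q$ are the Fourier coefficients of the ball. They satisfy $\sum_q|\beta_q|^2\le1$ and $\sum_{|q|>q_*}|\beta_q|^2\le C/q_*$. Expand the product into $2^m$ terms, and integrate over the shifts using $w\le1$ and Parseval's identity. By Eq. (7), the mean squared difference between the two averages is at most $C^m(q_*^{2d+4}N^{-1/4}+1/q_*)$. Taking $q_*=N^{\gamma_0}$ proves the lemma. ∎

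## IV. Detecting the Gardner transition

We now show that every caged solution is unstable at large $\lambda$. We first introduce the quantities that measure transmission along a path.

The two end particles of a path are its *terminals*. Give each a switch, with value $0$ if the terminal is forced to be absent and $1$ if it is unconstrained. Let $Z(s,\tilde s)$ be the partition function with left switch $s$ and right switch $\tilde s$, and set
$$
Y_{\tilde s}=\frac{Z(1,\tilde s)}{Z(0,\tilde s)},\qquad\tilde Y_s=\frac{Z(s,1)}{Z(s,0)},\qquad J=\ln\frac{Y_1}{Y_0}=\ln\frac{\tilde Y_1}{\tilde Y_0}.
$$
The four ratios lie in $[1,e^R]$, and $J$ is the effective coupling between the switches.

Fix a length $\eta\le\sigma/4$, to be specified in Sec. IV A. A field is *confined at $x$* if
$$
\lambda\int_{\mathbb T\setminus B(x,\eta)}W<\lambda^{-2}.
$$
Whatever its neighbors do, a confined particle is present outside its ball with probability at most $\lambda^{-2}$.

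A link between spares confined at $x$ and $x'$ is a *junction* if $|x-x'+r|<\sigma/2$. The two particles then cannot both be in their balls. For any two confined fields, junctions have intensity at least $\iota=2^{-d}z\omega$.

A *good family* is an open set $\mathcal B$ of paths of a common length with the following properties.

- Both terminals are confined spares, and $|J|>2$.
- Each of $\ln Y_0,\ln Y_1,\ln\tilde Y_0,\ln\tilde Y_1$ varies by at most $1$ over $\mathcal B$.
- $\iota\,\mathfrak m(\mathcal B)>1250$.

**Proposition.** *For all sufficiently large $\lambda$, every caged solution has a good family.*

It suffices to take any sequence $\lambda\to\infty$ of caged solutions and to find good families along a subsequence. We do so in Secs. IV A–D. Constants may depend on the model parameters and on the sequence, but not on $\lambda$.

### A. Excluded cores

Two geometric facts are used repeatedly.

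First, $V_\mu(x)>\ln2$ means $\mu(B(x,\sigma))>1/2$. The set $\{V_\mu>\ln2\}$ therefore has diameter at most $2\sigma$, and can be lifted to $\mathbb R^d$.

Second, suppose that $V_\mu\ge v>\ln2$ on a set. Then $V_\mu\ge v-\ln(d+1)$ on its convex hull. Indeed, each point of the hull is a convex combination of $d+1$ points of the set, and its $\sigma$-ball contains the intersection of theirs.

By Eqs. (4) and (6), for large $C_0$ a spare has $\mu(\emptyset)\ge1/2$ with probability at least $1/2$. On this event $\int W\le1/\lambda$, so $W\le e^{-R/2}$ outside a set of volume $o(1)$.

Choose $M=\lfloor L/2\sigma\rfloor^d$ points at mutual distances at least $2\sigma$. Choose $D$ such that a Poisson variable of mean $z$ exceeds $D$ with probability at most $1/10$, and set $b=1/(4D)$. The law $Q_0$ is translation invariant, by Eq. (2). Hence, with probability at least $1/3$, each of the $M$ points receives a contribution of at least $2bR$ in Eq. (5) from a single link.

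No link can do this at two of the points, so these $M$ events are independent. With $I=z\int dP\,|\{V_\mu\ge2bR\}|$, we obtain $(1-e^{-I})^M\ge1/3$. It follows that $I\ge\ln M-1$.

Define the *core*
$$
\mathcal K_\mu=\{x:V_\mu\ge bR\text{ on }B(x,\eta)\}.
$$
For large $\lambda$, it contains the convex hull of $\{V_\mu\ge2bR\}$, except for a boundary layer of volume at most $C_d\sigma^{d-1}\eta/L^d$. Choose $\eta$ so that this volume is at most $1/z$. Then
$$
z\int dP\,|\mathcal K_\mu|\ge\ln M-2 . \tag{8}
$$

### B. Confining a particle

**Lemma 3.** *Along a subsequence, there are an integer $n_*$ and a number $p>0$ with the following property. For every $\epsilon>0$, all large $\lambda$ and every $x\in\mathbb T$, the links of a spare include $n_*$ disjoint classes, each of intensity at least $p$. For any choice of one link in each class, the product $h$ of their factors in Eq. (5) satisfies*
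$$
h\ge e^{-\epsilon R}\ \text{ on }B(x,\eta/2),\qquad h\le e^{-3R}\ \text{ outside }B(x,\eta).
$$

The classes may be distinguished by independent auxiliary labels on the links. The essential point is that $n_*$ and $p$ do not depend on $\epsilon$.

*Proof.* By translation invariance, take $x=0$. For every closed ball $A$ with rational center and radius, set $v^-(A)=\inf_AV_\mu/R$ and $v^+(A)=\sup_AV_\mu/R$. Pass to a subsequence along which this countable family converges in law under $P$. By Skorokhod's theorem, we may realize the convergence almost surely.

In the limit, let $\mathcal O$ be the union of the interiors of the balls with $v^->0$. Its diameter is at most $2\sigma$. Every ball of radius $\eta$ contains a member of a fixed finite list of rational balls. Equation (8) therefore implies that $\mathcal O\ne\emptyset$ with positive probability.

On this event, $v^+(A)=0$ whenever $A$ misses $\overline{\mathcal O}$. To see this, suppose that $v^+(A)>0$. There are then points of $A$, converging to some $y\in A$, at which $V_\mu/R$ stays bounded away from zero. Take their convex hulls with a ball on which $v^->0$. The second geometric fact gives $v^->0$ on rational balls arbitrarily close to $y$, so $y\in\overline{\mathcal O}$.

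Now fix $y$ with $|y|\ge\eta$. If $|y|\le4\sigma$, choose $y'\in\mathcal O$ within $\eta/8$ of the extreme extent of $\mathcal O$ in the direction $-y$. Otherwise choose any $y'\in\mathcal O$. In both cases, $y'-y$ is at distance at least $7\eta/8$ from $\mathcal O$.

There are consequently a rational vector $r_*$ near $y'-y$, rational balls $A,A'$ and a rational $c_y>0$ such that
$$
y+r_*\in\operatorname{int}A',\qquad v^-(A')>c_y,\qquad B(r_*,0.6\eta)\subset A,\qquad v^+(A)=0 .
$$
These choices are countable, so one of them occurs with positive probability.

For that choice and any $\epsilon>0$, the open event $\{v^-(A')>c_y,\ v^+(A)<\epsilon\}$ eventually has at least half this probability. Consider links with such a field and with $r$ close to $r_*$. They contribute at least $c_yR$ on a fixed neighborhood of $y$, and at most $\epsilon R$ on $B(0,\eta/2)$. Their intensity is bounded below independently of $\epsilon$.

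Cover $\{|y|\ge\eta\}$ by finitely many of these neighborhoods, and use each one $\lceil3/c_y\rceil$ times. This defines $n_*$. Uniform labels in $\{1,\dots,n_*\}$ make the classes disjoint. Replacing $\epsilon$ by $\epsilon/n_*$ completes the proof. ∎

### C. Transmission along paths

We next show that the total coupling transmitted through $k$ natives does not decay with $k$. We first construct an observable that detects the position of the cage. We then apply translation invariance to it.

#### 1. A probe of the cage

Take a spare whose field is a product $h$ from Lemma 3, with $x=0$ and $\epsilon\le b/4$. Link it with shift $r$ to a native with field $\mu$. Its switch ratio is
$$
Y=1+\lambda\int h(u)\,e^{-V_\mu(u+r)}\,du .
$$
If $r\in\mathcal K_\mu$, then $\ln Y\le(1-b)R+O(1)$. If $V_\mu\le\ln2$ on $B(r,\eta)$, then $\ln Y\ge(1-b/4)R-O(1)$.

Let $\Phi$ equal $1$ for $\ln Y\le(1-3b/4)R$ and $0$ for $\ln Y\ge(1-b/2)R$, and let it be linear in $\ln Y$ in between. Set $g(r)=\int dQ_1\,\Phi$.

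Call a particle *stray* if it has mass greater than $1/2$ on the set charged in Eq. (6). Stray particles have $P$-measure at most $2\delta$. A spare with a nonempty core is stray. So is a native for which $\Phi>0$ at some $r\notin\mathcal N=B(c,3\sigma)$.

For any field, the shifts at which $\Phi>0$ have volume at most $3^d\omega$. Stray particles thus contribute at most
$$
C_2=2\cdot3^dz\omega\delta=2\cdot6^dC_1/\kappa
$$
to Eq. (8), and at most $C_2$ to $z\kappa\int g$. It follows that
$$
z\kappa\int_{\mathcal N}g\ge\ln M-2-C_2,\qquad z\kappa\int_{\mathbb T\setminus\mathcal N}g\le C_2 .
$$

The constant $C_2$ is independent of $L$ and $z$. For large $C_0$ we therefore have $\ln M\ge3+2C_2$ and $|\mathcal N|\le1/2$. Hence $\int|g-\bar g|\ge1/z$, where $\bar g$ is the mean of $g$. We show below that $g$ is continuously differentiable. Integrating along coordinate lines then gives
$$
\sum_{\nu=1}^d\int|\partial_\nu g|\,dr\ge\frac{2}{zL}. \tag{9}
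$$

#### 2. Ward identity

Let $T_v$ translate a field by $v$. For continuous $F$ on $\mathcal P$, define
$$
\mathcal G_\nu(F)=\partial_{v_\nu}\int Q_1(d\mu)\,F(T_v\mu)\Big|_{v=0}.
$$
We compute it in two ways, using the same property of Poisson processes. If the intensity changes by a signed measure $\Delta$, then the mean of a bounded function changes by
$$
\int\Delta(de)\,\mathbb E[F(\mu^{+e})-F(\mu)]+O(\|\Delta\|^2).
$$
Here $\mu^{+e}$ is the field with the link $e$ added, and $\|\Delta\|$ is the total variation norm.

First, translating the field (5) amounts to replacing every $r_e$ by $r_e-v$. This only moves the excluded ball in Eq. (2). Thus $\|T_vQ_1-Q_1\|=O(|v|)$, and
$$
\mathcal G_\nu(F)=\frac{z\kappa}{L^d}\oint_{|r|=\sigma_0}dS\,\frac{r_\nu}{\sigma_0}\int Q_1(d\mu')\,\mathbb E\big[F(\mu^{+(r,\mu')})-F(\mu)\big]. \tag{10}
$$
In particular, $\mathcal G_\nu$ is a finite signed measure on $\mathcal P$, and $g$ is continuously differentiable.

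Second, the same translation is obtained by keeping the $r_e$ and translating every incoming field. This leaves $Q_0$ unchanged and replaces $Q_1$ by $T_vQ_1$. Hence
$$
\mathcal G_\nu(F)=\mathcal G_\nu(\mathcal AF),\qquad(\mathcal AF)(\mu')=z\kappa\int_{|r|\ge\sigma_0}dr\,\mathbb E\,F(\mu^{+(r,\mu')}). \tag{11}
$$

Iterate Eq. (11) $k-1$ times and apply Eq. (10), with $F=\Phi$. This writes $-\partial_\nu g$ as an integral over paths made of the probe, $k$ natives and a final native. The last link lies on the sphere $|r|=\sigma_0$, and the integrand is the change in $\Phi$ caused by that link.

Removing the last link is the same as setting the right switch to $0$. The change in $\Phi$ is therefore at most $4|J|/(bR)$. By Eq. (9), the integral of $|J|$ over these paths and over the probe shift is at least $cR$. The constant $c>0$ is independent of $k$ and $\epsilon$.

#### 3. Confined terminals

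We now convert these paths into paths of positive $\mathfrak m$-measure with confined spares at both ends. Each of the following three steps costs a factor independent of $k$ and $\epsilon$.

*Replacing the last native by a spare.* The links $(r,\mu')$ and $(r+y,T_y\mu')$ have the same effect. Moreover $T_yQ_1\le e^zQ_0$, because $T_yQ_1$ is obtained from $Q_0$ by conditioning on the absence of certain links. Averaging over $y\in\mathbb T$ thus replaces the last native by a spare with a uniform shift.

*Averaging over the probe.* A spare has exactly one link in each class of Lemma 3, and no other link, with probability at least $e^{-z}p^{n_*}$. On this event it is confined and is an admissible probe.

*Confining the last spare.* Cover $\mathbb T$ by a fixed number $n'$ of balls $B(x,\eta/2)$. For each center $x$, add to the spare one random link from every class of Lemma 3 that it does not already contain. The resulting field is confined at $x$. Its law is at most $(1+1/p)^{n_*}Q_0$, because in each class only the probability of having exactly one link increases, by a factor of at most $1+1/p$.

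To compare couplings, write $\tilde Y_s=1+\lambda\int W G_s$, where $W$ is the field of the last spare and $0\le G_s\le1$. For the larger of the two ratios, one of the balls carries at least a fraction $1/n'$ of the integral. Confinement at its center keeps that ratio above $e^{-\epsilon R}/n'$ times its former value. It cannot increase the other ratio. For this center, $|J|$ therefore decreases by at most $\epsilon R+\ln n'$.

Let $\mathcal E_k$ be the set of paths made of a confined spare, $k$ natives and a confined spare. We have proved that, for every $k\ge1$ and all large $\lambda$,
$$
\int_{\mathcal E_k}|J|\,d\mathfrak m\ge c_1R-C(k)(\epsilon R+1), \tag{12}
$$
where $c_1>0$ is independent of $k$ and $\epsilon$, and $C(k)$ is independent of $\epsilon$.

For a family $\mathcal F$ of paths, define its *gain*
$$
\Gamma(\mathcal F)=\frac{\iota}{18R}\int_{\mathcal F}|J|\,d\mathfrak m .
$$
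Choose first $k_0$ large and then $\epsilon$ small, and sum Eq. (12) over $k\le k_0$. Discarding the paths with $|J|<\epsilon R$ costs at most $\epsilon R\sum_{k\le k_0}z^{k+1}$. For large $\lambda$, we obtain a family $\mathcal F_0$ with
$$
\Gamma(\mathcal F_0)\ge e,\qquad|J|\ge\epsilon R\ \text{ on }\mathcal F_0 . \tag{13}
$$

### D. Amplification by junctions

Join the right terminals of two paths by a junction. Let $s,s'$ be the two outer switches, and use primes for the second path. Summing over the occupations of the two inner terminals gives the partition function
$$
Z(s,0)\,Z'(s',0)\,\big[\tilde Y_s+\tilde Y'_{s'}-1+E\big],\qquad0\le E\le\lambda^{-2}(\tilde Y_s+\tilde Y'_{s'}). \tag{14}
$$
The term $E$ accounts for both terminals being present, which requires one of them to be outside its ball.

The bracket lies between $\max(\tilde Y_s,\tilde Y'_{s'})$ and three times this maximum. Associate with each path the interval $\mathcal I\subset[0,R]$ with endpoints $\ln\tilde Y_0$ and $\ln\tilde Y_1$, whose length is $|J|$. The mixed second difference of $\max(y,y')$ over $\mathcal I\times\mathcal I'$ has absolute value equal to the length of $\mathcal I\cap\mathcal I'$. Since $2\ln3<3$, we get
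$$
|J_{\rm joined}|\ge\operatorname{length}(\mathcal I\cap\mathcal I')-3 . \tag{15}
$$

Suppose that $|J|\ge\ell\ge12$ on a family $\mathcal F$. Divide $[0,R]$ into bins of width $h_0=\ell/2$, ignoring an incomplete last bin. Each interval contains at least $|J|/(3h_0)$ bins.

Form $\mathcal F'$ by joining all pairs of paths whose intervals contain a common bin. By Eq. (15), a pair with $j\ge1$ common bins has $|J_{\rm joined}|\ge jh_0/2\ge\ell/4$. Let $m_\beta$ be the measure of the paths whose interval contains bin $\beta$. There are at most $R/h_0$ bins, so the Cauchy–Schwarz inequality gives
$$
\int_{\mathcal F'}|J|\,d\mathfrak m\ge\frac{\iota h_0}{2}\sum_\beta m_\beta^2\ge\frac{\iota}{18R}\Big(\int_{\mathcal F}|J|\,d\mathfrak m\Big)^2 .
$$
In other words,
$$
\Gamma(\mathcal F')\ge\Gamma(\mathcal F)^2 . \tag{16}
$$

We iterate this construction starting from $\mathcal F_0$. No path is counted twice. Indeed, a path of generation $\nu$ contains exactly $2^{\nu+1}$ spares, so the last junction added must be the link between the two middle ones.

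Stop when $6\ln R\le2^\nu<12\ln R$. By Eq. (13), for large $\lambda$ every generation up to this one has $|J|\ge\epsilon R/(144\ln^2R)\ge12$. The final gain is at least $R^6$, by Eq. (16). Since $|J|\le R$, the final family satisfies $\iota\,\mathfrak m\ge18R^6$.

Its paths have $O(\ln R)$ possible lengths. The four numbers $\ln Y_0,\ln Y_1,\ln\tilde Y_0,\ln\tilde Y_1$ lie in one of $O(R^4)$ open unit boxes. Some length and some box therefore carry $\iota\,\mathfrak m\ge cR^2/\ln R$, which exceeds $1250$ for large $\lambda$.

Take all paths of this length that lie in this box, have confined spare terminals and satisfy $|J|>2$. These conditions are open, so this set is a good family. The Proposition is proved. ∎

### E. Growth of correlations

**Lemma 4.** *Let $\lambda\ge800$, and let $\mathcal B$ be a good family of length $m_0$ for a finite measure $P$, which need not solve the cavity equations. Then, for $m=n(m_0+1)-1$,*
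$$
S_m(P)\ge\frac{2^n}{\iota\lambda^4}.
$$

*Proof.* Join $n$ blocks by junctions, taking them alternately from $\mathcal B$ and from its reversal. At each junction, the switch ratios of the facing terminals agree within a factor $e$.

Consider the subchain made of blocks $l,\dots,n$. Let $H_l(x)$ be the probability that its last particle is present, given that its first particle has state $x$. Let $\bar H_l$ be the unconditioned probability, and set
$$
D_l=H_l(\emptyset)-\bar H_l,\qquad A_l=\sup H_l-\inf H_l .
$$

For $l<n$, condition on the right terminal of block $l$. If it is absent, the last particle is present with probability $\bar H_{l+1}$. If it is in its ball, the next terminal is absent with probability at least $1-\lambda^{-2}$. The remaining case has probability at most $\lambda^{-2}$. Hence
$$
\big|H_l(x)-\bar H_{l+1}-D_{l+1}\,p_l(x)\big|\le2\lambda^{-2}A_{l+1},
$$
where $p_l(x)$ is the conditional probability that the right terminal of block $l$ is present. It follows that
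$$
A_l\le|D_{l+1}|+4\lambda^{-2}A_{l+1},\qquad|D_l|\ge\vartheta_l|D_{l+1}|-4\lambda^{-2}A_{l+1}. \tag{17}
$$
Here $\vartheta_l$ is the absolute change in the occupation probability of that terminal when the left switch of block $l$ is flipped.

To bound $\vartheta_l$, let $y_-<y_+$ be the two right ratios of block $l$, so that $y_+/y_->e^2$. Let $Y'$ be the left switch ratio of the subchain $l+1,\dots,n$. By Eq. (14), $Y'$ is a weighted mean of the two left ratios of block $l+1$, up to a factor $(1+2\lambda^{-2})^{\pm1}$. Thus $y_-/3\le Y'\le3y_+$.

By Eq. (14) again, the right terminal of block $l$ is absent with probability $Y'/(Y'+y_\pm-1)$, up to an error of $2\lambda^{-2}$. Therefore
$$
\vartheta_l\ge\frac{Y'}{Y'+y_-}\cdot\frac{y_+-y_-}{Y'+y_+}-4\lambda^{-2}\ge\frac{1-e^{-2}}{16}-4\lambda^{-2}\ge\frac1{20}.
$$

For the last block, $|D_n|=1/y_--1/y_+\ge1/(2\lambda)$ and $A_n\le1$. Hence $A_n\le2\lambda|D_n|$. If $A_{l+1}\le2\lambda|D_{l+1}|$, then Eq. (17) gives
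$$
|D_l|\ge|D_{l+1}|/25,\qquad A_l\le26|D_l|\le2\lambda|D_l| .
$$
By induction, $|D_1|\ge25^{1-n}/(2\lambda)$.

The covariance of the two end occupations is $-D_1$ times the probability that the first particle is absent. That probability is at least $1/(1+\lambda)$, so the covariance has absolute value at least $25^{-n}\lambda^{-2}$.

These chains have measure at least $\iota^{n-1}\mathfrak m(\mathcal B)^n\ge1250^n/\iota$. Multiplying by the squared covariance proves the lemma. ∎

## V. Summary of results

Parts (a) and (b) of the Theorem were proved in Secs. III A and III B. For part (c), choose $\lambda_*\ge\max(\lambda_0,800)$ above the threshold of the Proposition, and fix $\lambda>\lambda_*$.

Suppose that (c) fails. Then $\chi_{\rm R}\le N^{o(1)}$ along a subsequence. By compactness and Lemma 1, we may assume that $P_N$ converges in law to a random caged solution. Choose a caged solution in the support of this limit. By the Proposition, it has a good family $\mathcal B$.

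Because $\mathcal B$ is open, $\mathfrak m(\mathcal B)$ is lower semicontinuous in $P$. The same family is therefore good for every measure in a neighborhood of this solution. The probability that $P_N$ lies in this neighborhood stays bounded away from zero. Lemmas 2 and 4 then give
$$
K_0^{-2}\chi_{\rm R}\ge c\,2^n-C^{\,n(m_0+1)}N^{-\gamma_0}.
$$
Take $n=\lfloor\gamma_1\ln N\rfloor$, with $\gamma_1>0$ small enough that the last term is bounded. Then $\chi_{\rm R}\ge c'N^{\gamma_1\ln2}$, which is a contradiction. Together with Eq. (3), this proves (c). ∎

The growth exponent $\liminf_N\ln(1+\chi_{\rm R})/\ln N$ thus vanishes at the planted point and is positive for all $\lambda>\lambda_*$. The glass remains caged throughout. At the level of the cavity method, the Proposition and Lemma 4 also show that every caged replica-symmetric solution violates the Kesten–Stigum stability condition at large fugacity.

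## VI. Conclusions

The divergence of the caging susceptibility, used in Ref. [4] to detect the Gardner transition, has been proved for a diluted grand-canonical MK glass in every finite dimension, including $d=3$. The result concerns the true Gibbs measure and gives a power-law lower bound in $N$. The divergence already appears in the thermal fluctuations, so it does not rely on sample-to-sample variations.

Several questions remain open. The threshold $\lambda_*$ is not explicit, and we do not claim that the densities and box sizes simulated in Ref. [4] satisfy our hypotheses. The upper bound on $\chi_{\rm R}$ is proved at the planted point only, so the extent of the stable phase is not determined. We also do not prove that $\chi$ is of order $N$, or that the unstable phase has the full replica symmetry breaking predicted for $d\to\infty$.

Finally, the proof relies on particle exchange in two ways. It bounds all energy scales by $\ln(1+\lambda)$, and it supplies the spare particles from which junctions are built. In a compression at fixed particle number, particles with two competing positions are natural candidates for the second role. Controlling their unbounded energy scales is the main obstacle that we see to treating that protocol.
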